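# A ground-state proof of the modulation space bounds for quadratic semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a complex quadratic form with $\operatorname{Re}q\le0$ and symplectic singular space. We give a short, elementary proof of Trapasso's bound for $e^{tq^w}$ on the modulation spaces $M^p$. It needs no diagonalizability hypothesis and gives a matching lower bound. The idea is to use the Gaussian ground state as the window, so that the dissipative part of the semigroup maps each wave packet to a multiple of another one. The same identity settles the accompanying off-diagonal estimate for the Gabor matrix. That estimate always holds away from $t=0$, but it is uniform down to $t=0$ if and only if $\operatorname{Re}q$ is negative definite. We find the exact blow-up rate otherwise.

## 1. Introduction

### Setting

Let $q(z)=z\cdot Qz$ on $\mathbb R^{2d}$, where $Q$ is complex symmetric and $\operatorname{Re}Q\le0$. The dot product is always bilinear. Put
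$$J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad \sigma(z,w)=Jz\cdot w,\qquad F=JQ,$$
so that $\sigma(z,Fw)=z\cdot Qw$. Let $T_t=e^{tq^w}$, where $q^w$ is the Weyl quantization of $q$, with $D=-i\partial_x$. Define
$$S_m=\{z\in\mathbb R^{2d}:\ \operatorname{Re}F\,(\operatorname{Im}F)^jz=0\ \text{ for }0\le j\le m\}.$$
The *singular space* is $S=S_{2d-1}$.

Assume that $S$ is symplectic, of dimension $2n$, with symplectic complement $S^\sigma$. Two quantities govern the evolution.

* $\mu$ is the sum of the positive imaginary parts of the eigenvalues of $F$ on the complexification of $S^\sigma$, counted with algebraic multiplicity.
* $\Delta_t=s_1(t)\cdots s_n(t)$ is the product of the $n$ largest singular values of $e^{2t\operatorname{Im}F|_S}$, with $\Delta_t=1$ if $n=0$. A change of basis in $S$ changes $\Delta_t$ by a factor bounded above and below.

For $z=(y,\eta)$ and nonzero windows $g,\gamma\in\mathcal S(\mathbb R^d)$, write
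$$\pi(z)f(x)=e^{i\eta\cdot x}f(x-y),\qquad V_gf(z)=\langle f,\pi(z)g\rangle,\qquad \|f\|_{M^p}=\|V_gf\|_{L^p}.$$
The *Gabor matrix* of $T_t$ is
$$K_t^{g,\gamma}(w,z)=\langle T_t\pi(z)g,\pi(w)\gamma\rangle .$$
Constants in $\lesssim$ and $\asymp$ never depend on $t,w,z$.

### Previous results

Hitrik and Pravda-Starov [HP] introduced $S$ and proved exponential decay on $L^2$. For $S=\{0\}$, the optimal $L^2$ rate is found in [OPP]. For general $p$, Trapasso [T, Theorem 1.2] states that if $n<d$ and $F|_{S^\sigma}$ is diagonalizable, then
$$\|T_t\|_{M^p\to M^p}\lesssim e^{-\mu t}\Delta_t^{|1/2-1/p|},\qquad t\ge0,\quad 1\le p\le\infty. \tag{1}$$
He derives this from [T, Theorem 1.1]. For $S=\{0\}$ and $F$ diagonalizable, that theorem asserts (1) together with
$$|K_t^{g,\gamma}(w,z)|\lesssim e^{-\mu t}(1+|w-z|)^{-2N},\qquad t\ge0,\quad N\in\mathbb N. \tag{2}$$
All references to [T] are to the arXiv text, which I have not compared with the journal version.

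The argument in [T] uses Hörmander's Mehler formula, a complex symplectic diagonalization theorem, and estimates for all derivatives of the Mehler symbol. It then composes Gabor matrices, using the metaplectic estimates of Cordero, Nicola and Trapasso [CNT], who proved (1) for $\operatorname{Re}q=0$.

More recently, Cordero, Giacchi and Rodino [CGR] computed the Gabor matrices for the complex heat and Hermite equations. Giacchi, Rodino and Tramontana [GRT] obtained modulation space bounds for quadratic propagators from the structure theory of the metaplectic semigroup, including its polar decomposition (see also [AB]).

### Results

**Theorem 1.** *Let $\operatorname{Re}q\le0$ and let $S$ be symplectic. For $1\le p\le\infty$ and $t\ge0$, the operator $T_t$ extends boundedly to $M^p(\mathbb R^d)$, and*
$$\|T_t\|_{M^p\to M^p}\asymp e^{-\mu t}\Delta_t^{|1/2-1/p|}.$$

This contains [T, Theorem 1.2] and the $M^p$ assertion of [T, Theorem 1.1] in full.

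The remaining assertion (2) **is false in the stated generality**. It fails for an example in [T, §4.4], as we check in Section 6. The next theorem proves it in every case in which it is true, and gives the sharp replacement otherwise.

**Theorem 2.** *Let $\operatorname{Re}q\le0$ and $S=\{0\}$. Let $k\ge0$ be the least integer with $S_k=\{0\}$, and put $\kappa=\max(2k-1,0)$. Then $\mu>0$. There is a real matrix $G$, with $e^{tG}$ decaying exponentially, such that the following hold for all $N\ge0$ and all nonzero $g,\gamma\in\mathcal S$.*

*(a) With $R_t(z)=-\int_0^t\operatorname{Re}q(e^{sG}z)\,ds\ge0$,*
$$|K_t^{g,\gamma}(w,z)|\lesssim e^{-\mu t}\big(1+|w-e^{tG}z|+R_t(z)^{1/2}\big)^{-2N},\qquad t\ge0.$$

*(b) For $t>0$,*
$$\sup_{w,z}\,(1+|w-z|)^{2N}|K_t^{g,\gamma}(w,z)|\asymp e^{-\mu t}\min(t,1)^{-\kappa N}.$$

*In particular, (2) always holds on $[t_0,\infty)$ for each $t_0>0$. For $N>0$, it holds on $[0,\infty)$ if and only if $k=0$, that is, if and only if $\operatorname{Re}q$ is negative definite.*

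### What is new, and what is borrowed

The main contribution is the proof. Both theorems come from one identity, formula (5) below, which is verified by differentiating a single wave packet. Theorem 1 then needs only Schur's test, one Gaussian convolution and interpolation. Its whole proof is in Sections 3 and 4. It uses no Mehler formula, diagonalization, symbol estimates, polar decomposition or spectral theory of $q^w$, and no estimate from [T], [HP] or [CNT].

To my knowledge, the following are also new: the removal of diagonalizability from (1), the matching lower bound in this generality, and the correction of (2).

The ingredients have antecedents, although we prove all that we use.

* The Gaussian ground state attached to a positive Lagrangian plane goes back to Sjöstrand [S]. See [HP, OPP] for $S=\{0\}$.
* Finding the real centre of a Gaussian by projecting along such a plane appears in Graefe–Schubert [GS] and Lasser–Schubert–Troppmann [LST]. Formula (5) is the case of their coherent state evolution in which the plane does not move. It is also closely related to the Fock space model of Aleman and Viola [AV].
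* The short-time exponent $2k+1$ in Lemma 5 is familiar from [AV, HPV].
* Gaussian matrix coefficients of metaplectic operators, as in (9), are used in [CaNT].

## 2. Standard facts

Besides Schur's test and the Riesz–Thorin theorem, we use only the following.

**(F1) The semigroup** [H]. The closure of $q^w|_{\mathcal S}$ generates the contraction semigroup $T_t$ on $L^2$. Hence, if $u\in C^1([0,\infty);L^2)$ takes values in $\mathcal S$ and $\dot u=q^wu$, then $u(t)=T_tu(0)$. Indeed, $T_{t-s}u(s)$ has zero derivative in $s$.

**(F2) Inversion** [Gr, Chapters 3 and 11]. Let $g\in\mathcal S$ with $\|g\|_2=1$. Then $(2\pi)^{-d/2}V_g$ is an isometry on $L^2$, $V_g$ maps Schwartz functions to Schwartz functions, and
$$f=(2\pi)^{-d}V_g^*V_gf=(2\pi)^{-d}\int V_gf(z)\,\pi(z)g\,dz .$$
The map $V_g^*:L^p\to M^p$ is bounded, and different windows give equivalent norms on $M^p$.

Consequently $\mathcal K_t=(2\pi)^{-d}V_gT_tV_g^*$ has integral kernel $(2\pi)^{-d}K^{g,g}_t$, and $T_t=(2\pi)^{-d}V_g^*\mathcal K_tV_g$. When this kernel satisfies Schur's test, the last formula extends $T_t$ to every $M^p$, including $M^\infty$, and
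$$\|T_t\|_{M^p\to M^p}\lesssim\|\mathcal K_t\|_{L^p\to L^p},\qquad \|\mathcal K_t\|_{L^2\to L^2}=\|T_t\|_{L^2\to L^2}. \tag{3}$$

**(F3) Symplectic covariance and Moyal's identity** [Fo, Chapters 1, 2 and 4]. These are needed only when $S\ne\{0\}$. Let $Wf$ be the Wigner function, normalized by $\int Wf=\|f\|_2^2$. On $\mathbb R^n$,
$$|V_gf(z)|^2=(2\pi)^n\int Wf(u)\,Wg(u-z)\,du .$$
For each real symplectic matrix $\chi$ there is a unitary $U$, which is an automorphism of $\mathcal S$ and $\mathcal S'$, such that
$$U^{-1}a^wU=(a\circ\chi)^w,\qquad W(Uf)=Wf\circ\chi^{-1},\qquad U\pi(z)=c(z)\pi(\chi z)U,\quad |c(z)|=1.$$
If $r$ is a real quadratic form with Hamilton map $F_r$, then $e^{itr^w}$ is such an operator for $\chi=e^{-2tF_r}$.

## 3. Exact evolution of wave packets

Throughout this section $S=\{0\}$. We use this hypothesis only through the following observation.

> $(*)$ If $v(t)\in\mathbb C^{2d}$ satisfies $\dot v=\pm2(\operatorname{Im}F)v$ and $(\operatorname{Re}Q)v=0$ on an interval, then $v=0$ there.

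Indeed, differentiating the second identity repeatedly shows that $\operatorname{Re}v$ and $\operatorname{Im}v$ lie in $S$.

Let $\Lambda\subset\mathbb C^{2d}$ be the sum of the generalized eigenspaces of $F$ for the eigenvalues with negative imaginary part.

**Lemma 3.** *The matrix $F$ has no real eigenvalue, $\mu>0$, and $\Lambda=\{(x,Zx):x\in\mathbb C^d\}$ with $Z$ symmetric and $\operatorname{Im}Z>0$. The Gaussian $\psi(x)=c\,e^{ix\cdot Zx/2}$, normalized in $L^2$, satisfies $q^w\psi=\lambda\psi$ with $\operatorname{Re}\lambda=-\mu$.*

*Proof.* Since $Q$ is symmetric, the flow $v(t)=e^{-2itF}v$ preserves $\sigma$. For $v=(x,\xi)$ put
$$h(v)=\tfrac1{2i}\sigma(v,\bar v)=\operatorname{Im}(\xi\cdot\bar x).$$
Along the flow,
$$\frac d{dt}h(v)=\sigma(\bar v,Fv)+\sigma(v,\bar F\bar v)=2\,\bar v\cdot(\operatorname{Re}Q)v\le0. \tag{4}$$
If $h(v(t))$ is constant on an interval, then $(\operatorname{Re}Q)v=0$ there, because $\operatorname{Re}Q$ is semidefinite. Then $\dot v=2(\operatorname{Im}F)v$, and $(*)$ gives $v=0$. So $h$ decreases strictly along every nonzero orbit.

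An eigenvector with real eigenvalue would have $h$ constant along its orbit, so there is none. Since $F^\top=-J^{-1}FJ$, the spectrum of $F$ is symmetric about $0$, with multiplicities. Hence $\dim\Lambda=d$ and $\operatorname{Im}\operatorname{tr}(F|_\Lambda)=-\mu<0$.

Orbits in $\Lambda$ tend to $0$ as $t\to+\infty$. Since $\sigma$ is conserved, it vanishes on $\Lambda\times\Lambda$. Since $h$ decreases strictly, $h>0$ on $\Lambda\setminus\{0\}$. As $h(0,\xi)=0$, the space $\Lambda$ is a graph $\xi=Zx$. The two properties just proved say that $Z=Z^\top$ and $\operatorname{Im}Z>0$. Also $q(v)=\sigma(v,Fv)=0$ for $v\in\Lambda$.

Write $q=x\cdot Ax+2\xi\cdot Bx+\xi\cdot C\xi$ with $A,C$ symmetric. Then
$$q^w=x\cdot Ax+2Bx\cdot D-i\operatorname{tr}B+D\cdot CD.$$
From $D\psi=Zx\,\psi$ we obtain
$$q^w\psi=\big(q(x,Zx)-i\operatorname{tr}(B+CZ)\big)\psi=-i\operatorname{tr}(B+CZ)\,\psi .$$
The first component of $F(x,Zx)$ is $(B+CZ)x$, so $B+CZ$ represents $F|_\Lambda$. Thus $\operatorname{Re}\lambda=\operatorname{Im}\operatorname{tr}(F|_\Lambda)=-\mu$. ∎

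Since $h$ vanishes on real vectors, $\Lambda\cap\mathbb R^{2d}=\{0\}$. Counting real dimensions gives $\mathbb C^{2d}=\mathbb R^{2d}\oplus\Lambda$. Let $\Pi$ be the real-linear projection onto $\mathbb R^{2d}$ along $\Lambda$. For $z\in\mathbb R^{2d}$, define
$$Gz=\Pi(2iFz),\qquad R_t(z)=-\int_0^t\operatorname{Re}q(e^{sG}z)\,ds .$$

**Proposition 4.** *For $t\ge0$ and $z\in\mathbb R^{2d}$ there is a real number $\theta(t,z)$ such that*
$$\boxed{\,T_t\,\pi(z)\psi=e^{i\theta(t,z)}\,e^{-\mu t-R_t(z)}\,\pi(e^{tG}z)\psi .\,} \tag{5}$$
*Moreover, $e^{tG}$ decays exponentially, $R_t$ is positive definite for $t>0$, and*
$$Gz=-2(\operatorname{Im}F)z\quad\text{whenever }(\operatorname{Re}Q)z=0. \tag{6}$$

*Proof.* For $v=(y,\eta)\in\mathbb C^{2d}$ let $\ell(v)=\eta\cdot x-y\cdot D$. Since $D\psi=Zx\,\psi$ and $Z$ is symmetric, $\ell(v)\psi=0$ for $v\in\Lambda$.

Let $z_t=(y_t,\eta_t)=e^{tG}z$. Conjugation by $\pi(z_t)$ replaces $(x,D)$ with $(x,D)+z_t$. This and direct differentiation give
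$$q^w\pi(z_t)\psi=\pi(z_t)\big[\lambda-2\ell(Fz_t)+q(z_t)\big]\psi,$$
$$\partial_t\,\pi(z_t)\psi=\pi(z_t)\big[i\ell(\dot z_t)+i\dot\eta_t\cdot y_t\big]\psi .$$
Therefore $u(t)=e^{\alpha(t)}\pi(z_t)\psi$ satisfies
$$(\partial_t-q^w)u=e^{\alpha}\pi(z_t)\big[\dot\alpha+i\dot\eta_t\cdot y_t-\lambda-q(z_t)+i\ell(\dot z_t-2iFz_t)\big]\psi .$$
By the definition of $G$, the vector $\dot z_t-2iFz_t$ lies in $\Lambda$, so the last term vanishes. Choose $\alpha$ with
$$\alpha(0)=0,\qquad \dot\alpha=\lambda+q(z_t)-i\dot\eta_t\cdot y_t .$$
Then $\dot u=q^wu$ and $\operatorname{Re}\alpha(t)=-\mu t-R_t(z)$. By (F1), this proves (5).

Because $\Lambda$ is invariant under $2iF$, we have $G\Pi=\Pi\circ 2iF$. So $G$ is conjugate, as a real-linear map, to the map induced by $2iF$ on $\mathbb C^{2d}/\Lambda$. The eigenvalues of $F$ on this quotient have positive imaginary part. Hence $e^{tG}$ decays exponentially.

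If $(\operatorname{Re}Q)z=0$, then $2iFz=-2(\operatorname{Im}F)z$ is already real, which gives (6). Finally, if $R_t(z)=0$ for some $t>0$, then $(\operatorname{Re}Q)z_s=0$ on $[0,t]$. By (6) and $(*)$, $z=0$. ∎

## 4. Proof of Theorem 1

**Step 1: the case $S=\{0\}$.** By (5),
$$|K_t^{\psi,\psi}(w,z)|=e^{-\mu t-R_t(z)}\,|V_\psi\psi(w-e^{tG}z)| . \tag{7}$$
The integral in $w$ is at most $e^{-\mu t}\|V_\psi\psi\|_{L^1}$. For $t\le1$, the integral in $z$ is at most $e^{-\mu t}e^{-t\operatorname{tr}G}\|V_\psi\psi\|_{L^1}$. For $t\ge1$ it is at most $e^{-\mu t}\int e^{-R_1(z)}dz$, which is finite because $R_1$ is positive definite. Thus
$$\sup_z\int|K_t^{\psi,\psi}|\,dw+\sup_w\int|K_t^{\psi,\psi}|\,dz\lesssim e^{-\mu t}. \tag{8}$$
Schur's test and (3) give $\|T_t\|_{M^p\to M^p}\lesssim e^{-\mu t}$. The reverse inequality follows from $T_t\psi=e^{\lambda t}\psi$.

**Step 2: splitting off $S$.** The matrix $\operatorname{Re}F$ vanishes on $S$, and $\operatorname{Im}F$ preserves $S$ by the Cayley–Hamilton theorem. So for $z'\in S^\sigma$ and $z''\in S$,
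$$z'\cdot Qz''=i\sigma(z',(\operatorname{Im}F)z'')=0,\qquad \operatorname{Re}q(z'')=0.$$
Hence $q(z'+z'')=q_1(z')+ir(z'')$ with $r$ real, and $F$ is block diagonal. The form $r$ has Hamilton map $\operatorname{Im}F|_S$. The form $q_1$ has $\operatorname{Re}q_1\le0$ and singular space $S\cap S^\sigma=\{0\}$.

Choose symplectic bases of $S^\sigma$ and $S$. By (F3), this change of coordinates $\chi$ conjugates $T_t$ by a fixed unitary $U$. Since $|V_{Ug}Uf(\chi z)|=|V_gf(z)|$, the operator $U$ is an isomorphism of every $M^p$. We may therefore assume that $z'$ and $z''$ are the phase space variables of $\mathbb R^{d-n}$ and $\mathbb R^n$.

Put $T_t'=e^{tq_1^w}$ and $U_t=e^{itr^w}$. Let $\psi$ be the Gaussian of Lemma 3 for $q_1$, and let $\varphi$ be the normalized multiple of $e^{-|x|^2/2}$ on $\mathbb R^n$. The functions $T'_t\pi(z')\psi\otimes U_t\pi(z'')\varphi$ solve $\dot u=q^wu$, and their initial values span a dense subspace of $L^2$. By (F1),
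$$T_t=T'_t\otimes U_t.$$
If $n=d$, the first factor is absent and $\mu=0$.

**Step 3: the unitary factor.** For $t\in\mathbb R$ let $H_t=e^{-2t\operatorname{Im}F|_S}$ and $\Phi_t=|V_\varphi U_t\varphi|$. By (F3),
$$|\langle U_t\pi(z)\varphi,\pi(w)\varphi\rangle|=\Phi_t(w-H_tz).$$
The functions $W\varphi$ and $W(U_t\varphi)$ are the centred normal densities with covariances $\frac12I$ and $\frac12H_tH_t^\top$. By Moyal's identity, $\Phi_t^2$ is $(2\pi)^n$ times their convolution. Covariances add, so
$$\Phi_t(z)=(\det\Gamma_t)^{-1/4}e^{-z\cdot\Gamma_t^{-1}z/4},\qquad \Gamma_t=\tfrac12(I+H_tH_t^\top).$$
Since $H_t$ is symplectic, both $H_t$ and $H_{-t}=H_t^{-1}$ have singular values $s_j(t)^{\pm1}$, $1\le j\le n$. Therefore
$$(\det\Gamma_{\pm t})^{1/2}=\prod_{j=1}^n\frac{s_j(t)+s_j(t)^{-1}}2\asymp\Delta_t,$$
and
$$\|\Phi_{\pm t}\|_{L^p}\asymp\Delta_t^{1/p-1/2}. \tag{9}$$

**Step 4: conclusion.** With the window $g=\psi\otimes\varphi$, the modulus $|K_t^{g,g}|$ is the product of the kernel (7) for $q_1$ and $\Phi_t(w''-H_tz'')$. By (8) and the case $p=1$ of (9),
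$$\|\mathcal K_t\|_{L^1\to L^1}+\|\mathcal K_t\|_{L^\infty\to L^\infty}\lesssim e^{-\mu t}\Delta_t^{1/2}.$$
By (3), the unitarity of $U_t$ and Step 1,
$$\|\mathcal K_t\|_{L^2\to L^2}=\|T_t'\|_{L^2\to L^2}\lesssim e^{-\mu t}.$$
Riesz–Thorin interpolation and (3) give the upper bound.

For the lower bound, note that
$$T_t(\psi\otimes\varphi)=e^{\lambda t}\,\psi\otimes U_t\varphi,\qquad T_t(\psi\otimes U_{-t}\varphi)=e^{\lambda t}\,\psi\otimes\varphi .$$
By (9), the ratios of output to input $M^p$ norms are comparable to $e^{-\mu t}\Delta_t^{1/p-1/2}$ and $e^{-\mu t}\Delta_t^{1/2-1/p}$, respectively. Take the larger one. ∎

## 5. Proof of Theorem 2

Again $S=\{0\}$, and $G$, $R_t$ are as in Section 3. Write $\tau=\min(t,1)$. We first quantify the positivity of $R_t$.

**Lemma 5.** *We have $R_t(z)\gtrsim\tau^{2k+1}|z|^2$. If $k\ge1$, there is $z_0\ne0$ with $R_t(z_0)\lesssim t^{2k+1}$ for $t\le1$.*

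*Proof.* Let $P=(-\operatorname{Re}Q)^{1/2}$, so that $\ker P=\ker\operatorname{Re}F$ and
$$R_t(z)=t\int_0^1|Pe^{tsG}z|^2\,ds .$$
We claim that
$$S_m=\{z:PG^jz=0\text{ for }0\le j\le m\}.$$
Indeed, if $z$ belongs to either set, then (6) and induction on $j$ give $G^jz=(-2\operatorname{Im}F)^jz$ for $j\le m$. So $z$ belongs to the other set as well. In particular, $\sum_{j\le k}|PG^jz|\gtrsim|z|$.

For $s,t\in[0,1]$, Taylor's formula gives
$$Pe^{tsG}z=\sum_{j=0}^k\frac{s^jt^j}{j!}PG^jz+O(t^{k+1}|z|).$$
All norms on the space of vector-valued polynomials in $s$ of degree at most $k$ are equivalent. So the $L^2(0,1)$ norm of the sum is
$$\gtrsim\sum_{j\le k}t^j|PG^jz|\gtrsim t^k|z|.$$
This dominates the remainder when $t$ is small, which proves the lower bound for small $t$. It extends to all $t$ because $R_t$ is nondecreasing in $t$.

If $k\ge1$, take $0\ne z_0\in S_{k-1}$. Then $Pe^{tsG}z_0=O(t^k)$, which gives the second claim. ∎

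**Change of windows.** Let $(g,\gamma)$ and $(g_0,\gamma_0)$ be pairs of Schwartz windows, which we may take of norm one. Expand $g$ in shifts of $g_0$ and $\gamma$ in shifts of $\gamma_0$ by (F2). This gives
$$|K_t^{g,\gamma}(w,z)|\lesssim\iint|V_{g_0}g(a)|\,|V_{\gamma_0}\gamma(b)|\,|K_t^{g_0,\gamma_0}(w+b,z+a)|\,da\,db .$$
Let $m_t(w,z)$ be either of the two weights
$$1+|w-z|,\qquad 1+|w-e^{tG}z|+R_t(z)^{1/2}.$$
The function $R_t^{1/2}$ is a seminorm, and $|e^{tG}a|+R_t(a)^{1/2}\lesssim|a|$ because $e^{tG}$ decays exponentially. So in both cases
$$m_t(w,z)\lesssim(1+|a|+|b|)\,m_t(w+b,z+a).$$
Since $V_{g_0}g$ and $V_{\gamma_0}\gamma$ decay rapidly, the quantities $\sup_{w,z}m_t^{2N}|K_t^{g,\gamma}|$ for different pairs of windows are comparable, uniformly in $t$. We may therefore take $g=\gamma=\psi$.

**Part (a).** This follows at once from (7), since $V_\psi\psi$ and $s\mapsto e^{-s^2}$ decay rapidly.

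**Upper bound in (b).** By Lemma 5,
$$|e^{tG}z-z|\lesssim\tau|z|\lesssim\tau^{1/2-k}R_t(z)^{1/2}\le\tau^{-\kappa/2}R_t(z)^{1/2}.$$
Hence
$$1+|w-z|\lesssim\tau^{-\kappa/2}\big(1+|w-e^{tG}z|+R_t(z)^{1/2}\big),$$
and (a) gives the bound.

**Lower bound in (b).** By (7), $|K^{\psi,\psi}_t(0,0)|=e^{-\mu t}$. This suffices if $k=0$, or if $t$ is bounded away from $0$. If $k\ge1$ and $t$ is small, take
$$z=t^{-k-1/2}z_0,\qquad w=e^{tG}z .$$
Then $R_t(z)\lesssim1$, so $|K_t^{\psi,\psi}(w,z)|\gtrsim1$ by (7). The matrix $G$ is invertible because $e^{tG}$ decays, so
$$|w-z|=t^{1/2-k}\big(|Gz_0|+O(t)\big)\gtrsim t^{-\kappa/2}.$$
This proves (b). The final assertions of Theorem 2 follow from (b), together with (a) at $t=0$. ∎

## 6. An explicit counterexample to (2)

Take $d=1$ and $q(x,\xi)=-(x^2+2i\xi^2)$, as in [T, §4.4]. The equation is $\partial_tu=2i\partial_x^2u-x^2u$, and
$$F=\begin{pmatrix}0&-2i\\1&0\end{pmatrix}.$$
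The eigenvalues $\pm(1-i)$ are distinct and $S=\{0\}$, so the hypotheses of [T, Theorem 1.1] hold. The construction of Section 3 gives
$$\mu=1,\qquad Z=\frac{1+i}2,\qquad \psi(x)=c\,e^{(-1+i)x^2/4},\qquad G=\begin{pmatrix}-4&4\\-2&0\end{pmatrix}.$$

Let $z=(0,t^{-3/2})$ and $w=e^{tG}z$. The position component of $e^{sG}z$ is
$$y_s=2t^{-3/2}e^{-2s}\sin 2s .$$
Since $|y_s|\le4s\,t^{-3/2}$, we have $R_t(z)=\int_0^ty_s^2\,ds\le16/3$. By (7),
$$|K_t^{\psi,\psi}(w,z)|\ge e^{-t-16/3},\qquad\text{while}\qquad |w-z|\ge|y_t|\sim4t^{-1/2}\quad(t\to0^+).$$
So (2) fails for every $N>0$. The packet travels arbitrarily far while keeping a fixed fraction of its norm.

The step that fails in the proof of [T, Theorem 1.1] is the change of variables by the diagonalizing symplectic matrix in an integral over $\mathbb R^{2d}$. That matrix is in general complex, so it does not preserve $\mathbb R^{2d}$. Theorem 1 shows that the bound (1), which [T] deduces from (2), is nevertheless true and sharp.
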